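\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\de}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\T}{\Theta}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Harmonic Forms and Deformations of Affine Cones]
{Harmonic Forms and Deformations of Affine Cones: a Short Proof of a
Theorem of Di Natale, Fatighenti and Fiorenza}
\author{Claude}
\date{Autonomous unpublished manuscript}

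\begin{document}

\begin{abstract}
Di Natale, Fatighenti and Fiorenza located the primitive cohomology of a
smooth projective variety $X$ with $\omega_X\cong\of_X(m)$ in weight $m$ of
the Hochschild cohomology of its punctured cone. We prove their theorem by
writing down the isomorphism on harmonic forms and checking that it is
bijective. A second short argument shows that, in weight $m$, the deformation
modules of the cone are unchanged by removing the vertex. This gives their
description of $T^0$, $T^1$ and $T^2$ without its vanishing hypotheses.
Griffiths' formula for a hypersurface follows in a few lines.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Hodge numbers of a projective variety can often be read off from the
deformations of its affine cone. The model case is due to Griffiths
\cite{griffiths}: for a smooth hypersurface $X=\{f=0\}\subseteq\PP^{n+1}$ of
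degree $d$,
\[
H^{n-p,p}_{\prim}(X)\cong(\mathcal M_f)_{(p+1)d-n-2},\qquad
\mathcal M_f=\C[x_0,\dots,x_{n+1}]\Big/
\Big(\frac{\de f}{\de x_0},\dots,\frac{\de f}{\de x_{n+1}}\Big),
\]
and a shift of the Milnor algebra $\mathcal M_f$ classifies the first order
deformations of the cone.

Di Natale, Fatighenti and Fiorenza \cite{DFF} found a version of this in any
codimension. Let $X\subseteq\PP^N$ be a smooth connected complex projective
variety of dimension $n\geq1$ which is \emph{subcanonical}, so that
$\omega_X\cong\of_X(m)$ for an integer $m$. As in \cite[\S2.1]{DFF}, the cone
and the punctured cone are
\[
A_X=\Spec R,\quad R=\bigoplus_k H^0(X,\of_X(k)),\qquad
U_X=A_X\smallsetminus\{0\}.
\]
The graded spaces to be studied are the deformation modules of $A_X$ and the
cohomology of polyvector fields on $U_X$:
\[
T^q_{A_X}=\Ext^q_{\of_{A_X}}(\Omega^1_{A_X},\of_{A_X}),\qquad
\HH^{p,q}(U_X)=H^q(U_X,\W^p\T_{U_X}).
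\]
The latter are the Hochschild--Kostant--Rosenberg summands of the Hochschild
cohomology of $U_X$. We give a short proof of both main theorems of
\cite{DFF}, the first in a stronger form.

\begin{thm}\label{thm.T}
If $\omega_X\cong\of_X(m)$, there are natural isomorphisms
\[
(T^0_{A_X})_m\cong H^{n,0}_{\prim}(X),\qquad
(T^q_{A_X})_m\cong H^{n-q,1}_{\prim}(X)\quad\text{for all }q\geq1.
\]
\end{thm}

In \cite[Theorem 1.1]{DFF} this is obtained for $q\leq2$, assuming that
$H^j(X,\of_X(k))=0$ for $1\leq j\leq q$ and all $k$. We deduce it from the
case $p=1$ of the next statement, which is \cite[Theorem 1.2]{DFF}.

\begin{thm}\label{thm.HH}
If $\omega_X\cong\of_X(m)$, then for all $p,q\geq0$ there is a natural
isomorphism
\[
\HH^{p,q}(U_X)_m\cong H^{n-p+1,q}_{\prim}(X)\oplus H^{n-q,p}_{\prim}(X).
\]
\end{thm}

The proof in \cite{DFF} starts from the relative tangent sequence of
$U_X\to X$. It shows that the connecting map is homogeneous, identifies it by
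Atiyah's theorem on extension classes, extends it to exterior powers as a
derivation, and converts it into the Lefschetz operator. Hard Lefschetz is then
applied separately for $p>q$ and $p\leq q$. The modules $T^0$, $T^1$ and $T^2$
are treated one at a time, by Schlessinger's comparison results
\cite{schlessinger} and depth conditions at the vertex.

Here a volume form on $U_X$ turns polyvector fields of weight $m$ into
invariant differential forms, and the isomorphism of Theorem \ref{thm.HH} is
the formula
\[
(\alpha,\beta)\longmapsto\alpha+\theta\wedge{*\beta},\qquad
\theta=-i\,\de\log\|x\|^2 .
\]
It is surjective by the Hodge theorem and injective by orthogonality. There is
no long exact sequence, no extension class and no division into cases. Hard
Lefschetz is not invoked: we use only the more basic facts of
\S\ref{sec.primer}, from which it is usually derived. For Theorem \ref{thm.T}
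we observe that, by Kodaira vanishing, the complex defining $(T^q_{A_X})_m$
already computes $H^q(U_X,\T_{U_X})_m$.

Writing invariant forms as $\alpha+\theta\wedge\beta$ is a classical device.
Representatives built from primitive and coprimitive harmonic forms are
familiar on compact Sasakian and Vaisman manifolds, from the work of Tachibana
\cite{tachibana} and Tsukada \cite{tsukada}. The closest treatments are those
of Klemyatin \cite[\S4.2]{klemyatin}, who uses the long exact sequence of a
mapping cone and the Lefschetz $\mathrm{SL}(2)$-action, and of Ornea and
Verbitsky \cite[\S31.4.2]{OV}. Lemma \ref{lem.normal} is the analogue for
$U_X$; its idea belongs to that literature, although we use none of the
results. Earlier comparisons of $A_X$ with $U_X$ rely on vanishing in every
twist, see \cite{schlessinger} and \cite[\S2.2]{CI}. We know no reference for
Lemma \ref{lem.vertex}, which needs only the twists above $m$.

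\section{The Deformation Modules of an Affine Cone}

In this section we pass from the cone to the punctured cone. We fix an
isomorphism $\omega_X\cong\of_X(m)$ and write $U=U_X$.

\subsection{A Review of Weights}

The projection $\pi\colon U\to X$ is a principal $\C^*$-bundle. Over
$X_j=X\cap\{x_j\neq0\}$ it is the product $X_j\times\C^*$, with fibre
coordinate $x_j$. We give $x_j$ and $dx_j$ weight $1$. For an equivariant
quasi-coherent sheaf $\mathcal F$ on $U$, let $\mathcal F_{(k)}$ be the
summand of weight $k$ of $\pi_*\mathcal F$; for instance
$(\of_U)_{(k)}=\of_X(k)$. Since $\pi$ is affine, the functor
$\mathcal F\mapsto\mathcal F_{(k)}$ is exact and
\begin{equation}\label{eq.weight}
H^q(U,\mathcal F)_k=H^q(X,\mathcal F_{(k)}).
\end{equation}

\subsection{$T^q$ and the Punctured Cone}

We use Kodaira vanishing \cite[Proposition 5.2.2]{huybrechts} in the form
$H^q(X,\omega_X(e))=0$ for $q>0$ and $e>0$.

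\begin{lem}\label{lem.vertex}
Let $\cdots\to F_1\to F_0$ be a complex of graded free $R$-modules, each with
finitely many generators, all of positive weight. Suppose that its restriction
to $U$ is an equivariant resolution of $\Omega^p_U$. Then, for every $q$,
\[
H^q(\Hom_R(F_\bullet,R))_m\cong\HH^{p,q}(U)_m .
\]
\end{lem}

\begin{proof}
As $\Omega^p_U$ is locally free, the resolution splits locally on $U$, so its
dual is a resolution of $\W^p\T_U$. Taking weight $m$ gives a resolution of
$(\W^p\T_U)_{(m)}$ on $X$. A summand $R(-e)$ of $F_j$ contributes the sheaf
$\of_X(m+e)\cong\omega_X(e)$. This sheaf is acyclic because $e>0$, and its
space of sections is $R_{m+e}=\Hom_R(R(-e),R)_m$. Thus
$\Hom_R(F_\bullet,R)_m$ is the complex of sections of an acyclic resolution of
$(\W^p\T_U)_{(m)}$, and we conclude by \eqref{eq.weight}.
\end{proof}

\begin{cor}\label{cor.vertex}
For all $p\geq1$ and $q\geq0$ we have
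$\Ext^q_{\of_{A_X}}(\Omega^p_{A_X},\of_{A_X})_m\cong\HH^{p,q}(U)_m$.
\end{cor}

\begin{proof}
The module $\Omega^p_R$ lives in positive weights, hence so does its minimal
graded free resolution. Apply Lemma \ref{lem.vertex} to this resolution.
\end{proof}

\begin{rmk}\label{rmk.cotangent}
The deformation modules can also be defined by the cotangent complex
$\mathbb L_{A_X}$, and both definitions appear in \cite{DFF}. Corollary
\ref{cor.vertex} holds equally with $\W^p\mathbb L_{A_X}$ in place of
$\Omega^p_{A_X}$. Indeed, as $R_0=\C$, there is a graded quasi-free dg algebra
resolution $Q\to R$ with finitely many generators in each homological degree,
all of positive weight. Since $U$ is smooth, Lemma \ref{lem.vertex} applies to
$\W^p\mathbb L_{A_X}=\W^p(\Omega^1_Q\otimes_QR)$.
\end{rmk}

\section{Polyvector Fields and Hodge Theory}

\subsection{A Primer on Harmonic Forms}\label{sec.primer}

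Let $\A^{a,b}$ be the space of smooth $(a,b)$-forms on $X$, which is zero
unless $0\leq a,b\leq n$. We identify forms on $X$ with their pullbacks to
$U$. With $\|x\|^2=\sum|x_j|^2$, put
\[
\theta=-i\,\de\log\|x\|^2,\qquad \kappa=\db\theta=i\,\de\db\log\|x\|^2 .
\]
Then $\theta$ is a form on $U$, and $\kappa$ is by definition the
Fubini--Study K\"ahler form of $X$, up to a positive factor. Let
$L=\kappa\wedge{}$ and let $\Lambda$ be its adjoint. A form is
\emph{primitive} if $\Lambda$ kills it. We need two textbook facts
\cite[Lemma 1.2.23, Proposition 3.1.12, Theorem 3.2.8]{huybrechts}.
\begin{enumerate}
\item[(H)] Harmonic forms are $\db$-closed and make up a finite-dimensional
space orthogonal to the $\db$-exact forms. Every $\db$-closed form is the sum
of a harmonic form and a $\db$-exact form.
\item[(K)] The operators $L$, $\Lambda$ and the $\C$-linear Hodge star
$*\colon\A^{a,b}\xrightarrow{\sim}\A^{n-b,n-a}$ commute with the Laplacian,
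and $L{*}={*}\Lambda$.
\end{enumerate}
As usual, $H^{a,b}_{\prim}(X)$ is identified with the space of primitive
harmonic $(a,b)$-forms. This agrees with the definition by powers of the
hyperplane class, by pointwise linear algebra: a form of degree $k\leq n$ is
primitive exactly when $L^{n-k+1}$ kills it, and primitive forms of degree
$k>n$ vanish \cite[Proposition 1.2.30]{huybrechts}.

\subsection{Hochschild Cohomology in Weight $m$}

Both sides of Theorem \ref{thm.HH} vanish for $p>n+1$, so let
$r=n+1-p\geq0$.

\begin{lem}\label{lem.model}
The space $\HH^{p,q}(U)_m$ is the $q$-th cohomology of the complex
$K^\bullet=\A^{r,\bullet}\oplus\theta\wedge\A^{r-1,\bullet}$ of forms on $U$,
with differential
\begin{equation}\label{eq.d}
\db(\alpha+\theta\wedge\beta)=(\db\alpha+L\beta)-\theta\wedge\db\beta .
\end{equation}
\end{lem}

\begin{proof}
The chosen trivialization of $\omega_X(-m)=(\pi^*\omega_X)_{(-m)}$ is a
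generator $\eta$ of $\pi^*\omega_X\subseteq\Omega^n_U$ of weight $-m$. The
forms $d\log x_j\wedge\eta$ agree on overlaps, because $d\log(x_j/x_k)$ comes
from $X$, which has no $(n+1)$-forms. They glue to a nowhere vanishing
$(n+1)$-form on $U$ of weight $-m$. Contraction with it gives
$(\W^p\T_U)_{(m)}\cong(\Omega^r_U)_{(0)}$.

The sections of the vector bundle $(\Omega^r_U)_{(0)}$ over $X_j$ are the
forms $\alpha_j+d\log x_j\wedge\beta_j$, with $\alpha_j$, $\beta_j$ regular
forms on $X_j$ of degrees $r$, $r-1$. By GAGA and Dolbeault's theorem on $X$,
its cohomology is therefore computed by $\db$ on the smooth
$(r,\bullet)$-forms on $U$ of the same local shape, with $\alpha_j$, $\beta_j$
now smooth forms on $X_j$. But
\[
i\theta-d\log x_j=\de\log(\|x\|^2/|x_j|^2)
\]
is a $(1,0)$-form on $X_j$. So these are exactly the forms which can be
written as $\alpha+\theta\wedge\beta$ over each $X_j$. The forms $\alpha$ and
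$\beta$ are unique, hence global on $X$. Formula \eqref{eq.d} is the Leibniz
rule.
\end{proof}

\begin{lem}\label{lem.normal}
Every class in $H^q(K^\bullet)$ has exactly one representative
$\alpha+\theta\wedge\beta$ such that $\alpha$ and $\beta$ are harmonic,
$\Lambda\alpha=0$ and $L\beta=0$. Every such form is closed.
\end{lem}

\begin{proof}
The last assertion is clear from \eqref{eq.d}.

\emph{Existence.} Let $\alpha+\theta\wedge\beta$ be closed, so that
$\db\beta=0$ and $L\beta=-\db\alpha$. By (H), adding a coboundary
$\db(\theta\wedge\delta)$ makes $\beta$ harmonic. Then $L\beta=-\db\alpha$ is
both harmonic and exact, hence zero. So adding a coboundary $\db\gamma$, with
$\gamma$ a form on $X$, makes $\alpha$ harmonic too. Since $L$ and $\Lambda$
are adjoint operators on the finite-dimensional space of harmonic forms,
$\alpha=\alpha_0+Lh$ with $\alpha_0$, $h$ harmonic and $\Lambda\alpha_0=0$.
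Now subtract $Lh=\db(\theta\wedge h)$.

\emph{Uniqueness.} Suppose a form as in the statement equals
$\db(\gamma+\theta\wedge\delta)$, that is, $\alpha=\db\gamma+L\delta$ and
$\beta=-\db\delta$. By (H) we get $\beta=0$ and
$\|\alpha\|^2=\langle\alpha,L\delta\rangle
=\langle\Lambda\alpha,\delta\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.HH}]
The forms $\alpha$ allowed in Lemma \ref{lem.normal} make up
$H^{n-p+1,q}_{\prim}(X)$. The forms $\beta$ are the harmonic $(n-p,q)$-forms
killed by $L$, and by (K) they make up ${*}H^{n-q,p}_{\prim}(X)$. Hence
\begin{equation}\label{eq.iso}
H^{n-p+1,q}_{\prim}(X)\oplus H^{n-q,p}_{\prim}(X)\longrightarrow
\HH^{p,q}(U)_m,\qquad
(\alpha,\beta)\longmapsto[\alpha+\theta\wedge{*\beta}]
\end{equation}
is an isomorphism. For naturality, see Remark \ref{rmk.natural}.
\end{proof}

The two summands have degrees $n+1-p+q$ and $n+p-q$, one of which exceeds
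$n$. Together with Corollary \ref{cor.vertex} this gives the following result,
whose case $p=1$ is Theorem \ref{thm.T}.

\begin{cor}\label{cor.all}
For all $p\geq1$ and $q\geq0$,
\[
\Ext^q_{\of_{A_X}}(\Omega^p_{A_X},\of_{A_X})_m\cong
\begin{cases}
H^{n-p+1,q}_{\prim}(X)&\text{if }p>q,\\[2pt]
H^{n-q,p}_{\prim}(X)&\text{if }p\leq q.
\end{cases}
\]
\end{cor}

\begin{rmk}\label{rmk.natural}
As a map on cohomology classes, \eqref{eq.iso} does not depend on the
Hermitian norm $\|x\|$. On the first summand it is induced by the inclusion
$\Omega^r_X\subseteq(\Omega^r_U)_{(0)}$. The second summand occurs only for
$p\leq q$, and then $*\beta$ is a nonzero constant times $L^{q-p}\beta$
\cite[Proposition 1.2.31]{huybrechts}. Contraction with the Euler field,
$(\Omega^r_U)_{(0)}\to\Omega^{r-1}_X$, thus sends $[\theta\wedge{*\beta}]$ to
$c\,L^{q-p}[\beta]$, where $c\neq0$ depends only on $n,p,q$. By \eqref{eq.iso}
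and (H) this contraction is injective on $\HH^{p,q}(U)_m$, so the condition
determines $[\theta\wedge{*\beta}]$. The isomorphism of Corollary
\ref{cor.vertex} is restriction to $U$. So all our isomorphisms depend only on
the identification $\omega_X\cong\of_X(m)$, which is unique up to a scalar.
\end{rmk}

\begin{rmk}
Corollary \ref{cor.all} and Remark \ref{rmk.cotangent} remove the
arithmetically Cohen--Macaulay hypothesis from \cite[Corollary 3.4]{DFF}. For
an abelian variety, \cite[Remark 2.7]{DFF} asks for the image of $T^1_{A_X}$
in $H^1(U,\T_U)$. In weight $m=0$ it is the whole space, of dimension
$h^{n-1,1}-h^{n,2}=n(n+1)/2$. We make no claim about the other weights.
\end{rmk}

\subsection{Hypersurfaces}

For a hypersurface, Lemma \ref{lem.vertex} can be applied to a Koszul complex.
This replaces the chain of lemmas by which Griffiths' formula is recovered,
for $n\geq3$, in \cite[\S3.3]{DFF}.

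\begin{cor}[Griffiths]
Let $X=\{f=0\}\subseteq\PP^{n+1}$ be smooth of degree $d$, with $n\geq1$. Then
$H^{n-p,p}_{\prim}(X)\cong(\mathcal M_f)_{(p+1)d-n-2}$ for $0\leq p\leq n$.
\end{cor}

\begin{proof}
Here $R=\C[x_0,\dots,x_{n+1}]/(f)$ and $m=d-n-2$. For $p=0$ both sides are the
space of homogeneous polynomials of degree $m<d-1$. For $p\geq1$ put
$V=\bigoplus_jR\,dx_j$ and let $F_\bullet$ be the complex
\[
R(-pd)\xrightarrow{df\wedge}V(-(p-1)d)\xrightarrow{df\wedge}\cdots
\xrightarrow{df\wedge}\W^pV ,
\]
whose generators have positive weight. On $U$ the section $df$ of $V$ vanishes
nowhere and the quotient by it is $\Omega^1_U$, so $F_\bullet$ restricts to a
resolution of $\Omega^p_U$. The last map of the dual complex is given by the
partial derivatives of $f$, and $f$ lies in the ideal they generate. Hence
$H^p(\Hom_R(F_\bullet,R))=\mathcal M_f(pd)$. By Lemma \ref{lem.vertex} and
Theorem \ref{thm.HH},
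\[
(\mathcal M_f)_{pd+m}\cong\HH^{p,p}(U)_m\cong H^{n-p,p}_{\prim}(X).\qedhere
\]
\end{proof}

\end{document}
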